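\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CD}{{\cal D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xb}{\bar{\mathbf{x}}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{A short proof of Lescop's Heegaard diagram construction of the $\Theta$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
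\maketitle

\begin{abstract}
Lescop associated a number $\tilde\Theta$ and a combing $X$ with a decorated Heegaard diagram of a rational homology $3$-sphere. She proved that $\frac16\tilde\Theta-\frac1{24}p_1(X)$ is a topological invariant, which satisfies Casson's surgery formula. We give a short proof of this theorem. We sum over all the matchings of the diagram, with the signs of the determinant expansion, and we find that the main term of $\tilde\Theta$ is minus a variance. The choice of a matching then drops out, and isotopies and handle slides are treated by one cancellation of matchings in pairs. The surgery formula comes from the second derivative of a determinant.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, a \emph{$\QQ$--sphere} (resp.\ a \emph{$\ZZ$--sphere}) is a closed oriented smooth $3$-manifold with the rational (resp.\ integral) homology of $S^3$.

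\subsection{General introduction}

The degree one part $\Theta$ of Kontsevich's configuration space invariant depends on a $\QQ$--sphere $M$ and on a combing $X$ of $M$ minus a point. By work of Kuperberg and Thurston \cite{kt} and of Lescop \cite{lessum,lescomb}, it equals $6\lambda(M)+\frac14p_1(X)$, where $\lambda$ is the Casson--Walker invariant and $p_1$ is a Pontrjagin number. A Heegaard diagram $\CD$ with an exterior point $w$ and a matching $\m$ determines a combing $X(w,\m)$. In \cite{lesHC}, Lescop showed that $\Theta(M,X(w,\m))$ is the combinatorial quantity
$$\tilde\Theta(\CD,w,\m)=\ell_2(\CD)+s_\ell(\CD,\m)-e(\CD,w,\m),$$
whose definition is recalled below. In \cite{les}, she took this expression as a starting point, and she proved the following theorem without configuration spaces.

\begin{theorem}[Lescop]\label{main}
For a Heegaard diagram $\CD$ of a $\QQ$--sphere $M$, with an exterior point $w$ and a matching $\m$, the number
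$$\tl=\tfrac16\tilde\Theta(\CD,w,\m)-\tfrac1{24}p_1(X(w,\m))$$
depends only on $M$. The resulting invariant has the following properties.
\begin{enumerate}
\item $\tl(M_1\sharp M_2)=\tl(M_1)+\tl(M_2)$ and $\tl(-M)=-\tl(M)$.
\item If $K$ is a null-homologous knot of $M$, with symmetric Alexander polynomial $\Delta$ normalized by $\Delta(1)=1$, then for $n\in\ZZ$
$$\tl(M(K;\tfrac1n))-\tl(M)=\tfrac n2\Delta''(1).$$
Here, for a symplectic basis $(z_r)$ of the homology of any Seifert surface of $K$,
$$\tfrac12\Delta''(1)=\sum_{i,r}\left(lk(z_{2i}^+,z_{2r})lk(z_{2i-1}^+,z_{2r-1})-lk(z_{2i}^+,z_{2r-1})lk(z_{2i-1}^+,z_{2r})\right).$$
\item For $\ZZ$--spheres, $\tl$ is the Casson invariant.
\end{enumerate}
\end{theorem}

The proof in \cite{les} follows the terms of $\tl$ one at a time through changes of $w$ and of $\m$, through Heegaard moves, and through a Dehn twist about a separating curve. We keep the plan of Heegaard moves followed by surgery, but we first replace the formula with
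\begin{equation}\label{average}
24\tl=-8\,\EE\,Q(\x-\xb)-\EE\,p_1(X(w,\x)).
\end{equation}
Here $\EE$ is a signed average over all matchings $\x$, the chain $\xb$ is the average matching, and $Q$ is a quadratic form. No matching is singled out in this formula. It also shows where the Alexander polynomial comes from, since both $\ell_2$ and $\Delta''(1)$ turn out to be variances. To our knowledge, (\ref{average}) and its use below are new.

Several ingredients are borrowed. The form $Q$ is the linking form of flow lines of \cite{lesHC,les}. Proposition~\ref{index} is known: it is the variation of $p_1$ found in \cite{les}, and it also results from the work of Gripp Ramos and Huang \cite{GH} together with the index formulas of Lipshitz \cite{Lip} and of Lee and Lipshitz \cite{LL}. We give a direct proof. The correlations (\ref{cov}) are those of the dimer model \cite{Ken}, and the computation in Lemma~\ref{lefschetz} is the usual one for Lefschetz fibrations \cite{GS,EO}.

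Besides textbook facts, we use only the general properties of $p_1$ listed in Subsection~\ref{subcomb} and the pointed Reidemeister--Singer theorem. The existence of the Casson invariant is used only for the third assertion. Like the combinatorial proof of \cite{les}, ours does not identify $\tl$ with Walker's invariant when $H_1(M)\neq0$. That identification follows from \cite{lesHC,lessum}.

\subsection{Conventions and notations}

Chains have rational coefficients, and boundaries are oriented with the outward normal first. We write $M=H_A\cup H_B$ and $S=\partial H_A$. The oriented curves $\alpha_i$ and $\beta_j$ of $\CD$ bound systems of meridian disks $D(\alpha_i)\subset H_A$ and $D(\beta_j)\subset H_B$. A \emph{crossing} $c\in\alpha_{i(c)}\cap\beta_{j(c)}$ has sign $\sigma(c)=1$ when the tangents to $\alpha_{i(c)}$ and $\beta_{j(c)}$, in this order, orient $S$. Otherwise $\sigma(c)=-1$. The matrix $N=(\langle\alpha_i,\beta_j\rangle)$ is invertible, and $J=(J_{ji})$ is its inverse.

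A \emph{matching} is a set of crossings with exactly one point on each curve. We identify it with the sum of its points. Matchings exist because $\det N\ne0$. A \emph{region} is a component of the complement of the curves, and an \emph{exterior point} is a point of a region.

An \emph{$\alpha$-chain} is a combination of arcs of the $\alpha_i$ that end at crossings. Its multiplicity at a crossing is the mean of its multiplicities on the two sides. We define $\beta$-chains likewise. For an $\alpha$-chain $I$ and a $\beta$-chain $I'$, the number $\langle I,I'\rangle=-\langle I',I\rangle$ is the sum over the crossings of $\sigma(c)$ times the two multiplicities. Two chains of the same kind pair to zero.

\subsection{The combinatorial definition of $\tilde\Theta$}

Fix $w$ and $\m$. For a crossing $c$, let $I_c$ be the arc of $\alpha_{i(c)}$ that runs from the point of $\m$ to $c$. It is empty if $c\in\m$. Let $I'_c$ be the analogous arc of $\beta_{j(c)}$. Set
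\begin{align*}
\tilde\ell(c,d)&=\langle I_c,I'_d\rangle-\sum_{i,j}J_{ji}\langle I_c,\beta_j\rangle\langle\alpha_i,I'_d\rangle,\\
\ell_2&=\sum_{c,d}J_{j(c)i(d)}J_{j(d)i(c)}\sigma(c)\sigma(d)\tilde\ell(c,d)-\sum_cJ_{j(c)i(c)}\sigma(c)\tilde\ell(c,c),\\
s_\ell&=\sum_{c,d}J_{j(c)i(c)}J_{j(d)i(d)}\sigma(c)\sigma(d)\tilde\ell(c,d).
\end{align*}
Remove a disk around $w$ from $S$, cut along the $\alpha_i$, and draw the result in the oriented plane. Each $\alpha_i$ appears as the boundary of two round holes. On both copies, put the point of $\m$ where $\alpha_i$ is directed upward, and gather the other crossings on a short vertical segment where it is directed downward. Draw the $\beta$-arcs horizontally near their ends. For a $\beta$-chain $I'$, let $d_e(I')$ be the total rotation of its tangent in this picture, counted in turns. Then
$$e=\sum_cJ_{j(c)i(c)}\sigma(c)\,d_e\Big(I'_c-\sum_{i,j}J_{ji}\langle\alpha_i,I'_c\rangle\beta_j\Big).$$

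\subsection{The combings $X(w,\m)$ and their $p_1$}\label{subcomb}

An \emph{$\infty$-combing} of $M$ is a nowhere zero vector field on $M\setminus\{\infty\}$ that is constant near $\infty$, for an identification with a neighborhood of $\infty$ in $\mathbb{R}^3\cup\{\infty\}$. It is considered up to homotopy.

Let $V$ be a gradient-like field of a Morse function that induces $\CD$. A ball around the closed-up flow line through $w$ serves as the neighborhood of $\infty$, and $V$ is replaced there with the vertical field. Each crossing $c$ lies on a flow line, whose closure $\gamma(c)$ joins the critical points of $D(\alpha_{i(c)})$ and $D(\beta_{j(c)})$.

We take $V$ in the usual normal form for cancellation \cite[\S5]{Mil}. Thus $\gamma(c)=[0,1]\times\{(0,0)\}$ in a thin chart $(t,y,z)$ where
$$V=\nu(t)\partial_t+y\partial_y-z\partial_z.$$
The function $\nu$ is $t$ near $0$, it is $1-t$ near $1$, and it is positive in between. In the chart,
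$$S=\{t=\tfrac12\},\quad D(\alpha_{i(c)})=\{z=0,\ t\le\tfrac12\},\quad D(\beta_{j(c)})=\{y=0,\ t\ge\tfrac12\}.$$
Two charts overlap only near a common critical point, where they are Morse charts. There they share the coordinate $\pm z$ if the index is one, and $\pm y$ if it is two. Let $f_c\geq0$ be a function supported in the chart, even in $y$ and in $z$, and greater than $\nu$ on $\gamma(c)$. Lescop's $\infty$-combing, which depends only on $(\CD,w,\m)$, is represented by
$$X(w,\m)=V-\sum_{c\in\m}f_c\,\partial_t.$$

The invariant $p_1$ of \cite{lescomb} extends the Pontrjagin number of parallelizations to combings. It is additive under connected sum at $\infty$, and it changes sign with the orientation of $M$. It also has the following two properties.

\begin{itemize}
\item[(P1)] For generic $X$ and $Y$, let $L_{X=Y}$ be the link where they have the same direction. Coorient it as the preimage of the diagonal of $S^2\times S^2$. Then \cite[Theorem 1.2]{lescomb}
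$$p_1(Y)-p_1(X)=4\,lk(L_{X=Y},L_{X=-Y}).$$
\item[(P2)] For combings of closed manifolds, $p_1$ is Gompf's invariant \cite{Go,lescomb}. Thus, if $W$ is an almost complex cobordism from a $\QQ$--sphere $M$ to a $\QQ$--sphere $M'$, with complex tangencies $X^\perp$ and $X'^\perp$, then
$$p_1(X')-p_1(X)=c_1(W)^2-2\chi(W)-3\,\mathrm{sign}(W).$$
\end{itemize}
Property (P2) also computes differences for $\infty$-combings, once they are closed up by the first vector of a fixed parallelization of the ball around $\infty$. Indeed, closing up shifts $p_1$ of all parallelizations by one constant, and it does not affect (P1).

\section{More on the ingredients of $\tilde\Theta$}

\subsection{Domains}

Call a combination $k$ of crossings \emph{balanced} if its coefficients add up to zero on every curve. There is then a unique $\alpha$-chain $a(k)$ with boundary $k$ that pairs to zero with all the $\beta_j$. There is likewise a unique $\beta$-chain $b(k)$ with boundary $k$ that pairs to zero with all the $\alpha_i$. For balanced $k$ and $k'$, set
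$$\ell(k,k')=\langle a(k),b(k')\rangle,\qquad Q(k)=\ell(k,k).$$
For any $\alpha$-chain $I$ with boundary $k$, and any $\beta$-chain $I'$ with boundary $k'$, we have $a(k)=I-\sum J_{ji}\langle I,\beta_j\rangle\alpha_i$, so that
\begin{equation}\label{ell}
\ell(k,k')=\langle I,I'\rangle-\sum_{i,j}J_{ji}\langle I,\beta_j\rangle\langle\alpha_i,I'\rangle.
\end{equation}
In particular, $\ell$ is the restriction of the bilinear extension of $\tilde\ell$.

The cycle $b(k)-a(k)$ pairs to zero with the basis $(\alpha_i,\beta_j)$ of $H_1(S;\QQ)$. Hence it bounds a unique combination $\phi(k)$ of regions that vanishes at $w$, called the \emph{domain} of $k$. This domain is characterized by its vanishing at $w$ and by the fact that the $\beta$-part of its boundary has boundary $k$.

For a combination $\phi$ of regions, let $n_c(\phi)$ be its mean coefficient in the four quadrants at $c$. Define $n_k(\phi)$ by linearity in $k$. The \emph{Euler measure} $\hat\chi$ of a region is its Euler characteristic minus a quarter of its number of corners. We extend it linearly.

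\begin{lemma}\label{domains}
The form $\ell$ is symmetric, and
$$\ell(k,k')=-n_{k'}(\phi(k)),\qquad d_e(b(k))=(\hat\chi+2n_\m)(\phi(k)).$$
\end{lemma}
\bp For an $\alpha$-chain or a $\beta$-chain $I$, we have
\begin{equation}\label{jump}
n_{\partial I}(\phi)=\langle\partial\phi,I\rangle,
\end{equation}
as one sees when $I$ joins two consecutive crossings. Take $\phi=\phi(k)$. The choice $I=b(k')$ gives $n_{k'}(\phi)=-\ell(k,k')$, and the choice $I=a(k')$ gives $n_{k'}(\phi)=-\ell(k',k)$.

Every region that does not contain $w$ is drawn in the plane with right angles. By the Umlaufsatz, its Euler measure is the total rotation of its boundary arcs. In $\partial\phi(k)$, the $\beta$-arcs contribute $d_e(b(k))$. The $\alpha$-arcs rotate only along the half-circles that start from the points of $\m$. There is one such half-circle for each quadrant at such a point, and it contributes $-\frac12$ times the coefficient of that quadrant. The $\alpha$-arcs therefore contribute $-2n_\m(\phi(k))$.
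\eop

\subsection{Averages over matchings}

Write each entry of $N$ as a sum of signs of crossings, and expand $\det N$. The result is a sum of signs indexed by the matchings. Let the \emph{weight} $\epsilon(\x)$ of a matching $\x$ be its sign divided by $\det N$. The weights add up to $1$, and they do not depend on the numbering or on the orientations of the curves. For a function $f$ of matchings, set
$$\EE f=\sum_\x\epsilon(\x)f(\x),\qquad\xb=\EE\,\x.$$
We speak of means and variances although some weights may be negative.

\begin{lemma}\label{moments}
$$\ell_2=-\EE\,Q(\x-\xb),\qquad s_\ell=Q(\xb-\m),\qquad e=d_e(b(\xb-\m)).$$
\end{lemma}
\bp Attach a variable $t_c$ to each crossing, and let $x_c\in\{0,1\}$ be the coefficient of $c$ in $\x$. Then
\begin{equation}\label{generating}
\EE\exp\Big(\sum_ct_cx_c\Big)=\frac1{\det N}\det\Big(\sum_{c\in\alpha_i\cap\beta_j}\sigma(c)\exp(t_c)\Big)_{i,j}.
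\end{equation}
The first two derivatives of the logarithm at $0$ give $\bar x_c=\EE\,x_c=J_{j(c)i(c)}\sigma(c)$ and
\begin{equation}\label{cov}
\EE\,(x_c-\bar x_c)(x_d-\bar x_d)=\delta_{cd}\,\bar x_c-J_{j(c)i(d)}J_{j(d)i(c)}\sigma(c)\sigma(d).
\end{equation}
The right-hand side is minus the coefficient of $\tilde\ell(c,d)$ in $\ell_2$, which proves the first equality. The other two hold because $\sum\bar x_cI_c$ and $\sum\bar x_cI'_c$ both have boundary $\xb-\m$.
\eop

\section{On the variation of $p_1$ when the matching changes}

Fix $w$, and set $\gr(\x)=\frac14p_1(X(w,\x))$.

\begin{proposition}\label{index}
For any two matchings $\x$ and $\m$,
$$\gr(\x)-\gr(\m)=(\hat\chi+n_\x+n_\m)(\phi(\x-\m)).$$
\end{proposition}
\bp Set $X=X(w,\m)$, $Y=X(w,\x)$ and $\phi=\phi(\x-\m)$. Let $\DD$ be the union of the meridian disks. Both fields are tangent to these disks. They can have opposite directions only on $\DD$. Indeed, they agree outside the charts, they have the same $z$-component $-z$ in the half $t\le\frac12$ of a chart, and they have the same $y$-component $y$ in the other half.

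Choose a vector field $Z$ that is tangent to $S$ along $S$, transverse to every meridian disk, and constant and horizontal near $\infty$. Near each crossing, take it of the form $\pm\partial_y\pm\partial_z$. We consider four such fields, which differ by reversing the side of all the $D(\alpha_i)$, of all the $D(\beta_j)$, or of both, towards which $Z$ points. For a small $\varepsilon>0$, let $L_\pm=L_{X=\pm(Y+\varepsilon Z)}$, after a generic perturbation.

The link $L_+$ misses $\DD$, since $X$ is tangent to the disks and $Y+\varepsilon Z$ is not. It also misses a fixed neighborhood of the set where $X$ and $Y$ are opposite, while $L_-$ approaches this set as $\varepsilon\to0$. So $L_-$ can be pushed into $\DD$ without meeting $L_+$.

Let $U_c\subset S$ be the disk $\{t=\frac12\}$ of the chart of $c$. On $U_c$, view the fields as maps to $S^2$. The field $V$ avoids the direction $-\partial_t$. The field $V-f_c\partial_t$ takes this direction only at $c$. Its local degree there is $+1$, since both $(y,z)\mapsto(y,-z)$ and the projection of $S^2$ near $-\partial_t$ reverse orientations. Thus subtracting $f_c\partial_t$ raises the degree relative to $\partial U_c$ by one. Raising the degree of either of two maps to $S^2$ by one raises their coincidence number by one, and the antipodal map has degree $-1$. Since $V$ and $V+\varepsilon Z$ are nowhere parallel on $U_c$, we get
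\begin{equation}\label{local}
\langle L_\pm,U_c\rangle=m_c\pm x_c,
\end{equation}
where $m_c$ and $x_c$ are the coefficients of $c$ in $\m$ and $\x$.

The complex $\DD$ deformation retracts onto the graph $\bigcup\gamma(c)$. By (\ref{local}), the pushed link $L_-$ is homologous in $\DD$ to $\sum(m_c-x_c)\gamma(c)$. So is $\partial\phi=b(\x-\m)-a(\x-\m)$. Since $L_+$ misses $\DD$, Property (P1) gives
$$\gr(\x)-\gr(\m)=lk(L_+,L_-)=\langle L_+,\phi\rangle$$
for each of the four fields $Z$.

Let us average over these four fields. Outside the $U_c$, the link $L_+$ crosses $S$ at the zeros of $Z|_S$, with their indices as signs. By the Poincar\'e--Hopf formula, the sum of the indices in a region is its Euler characteristic minus half the number of corners where $Z$ switches between inward and outward. Each corner is such a switch for two of the four fields. These zeros therefore contribute $\hat\chi(\phi)$ on average.

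In $U_c$, the reflections $y\mapsto-y$ and $z\mapsto-z$ preserve $X$, $Y$ and the signs of the coincidences, and they permute the four fields $Z$. On average, each quadrant thus receives a quarter of $m_c+x_c$. The $U_c$ contribute $n_\m(\phi)+n_\x(\phi)$.
\eop

\begin{corollary}\label{formula}
For every matching $\m$,
$$\tilde\Theta(\CD,w,\m)-\gr(\m)=2\ell_2-\EE\gr.$$
In particular, $\tl=\tl(\CD,w)$ does not depend on $\m$, and (\ref{average}) holds.
\end{corollary}
\bp By Lemma~\ref{domains}, the proposition reads
$$\gr(\x)-\gr(\m)=d_e(b(\x-\m))-Q(\x-\m).$$
We have $\EE\,Q(\x-\m)=Q(\xb-\m)+\EE\,Q(\x-\xb)$. Taking means and using Lemma~\ref{moments}, we find $\EE\gr-\gr(\m)=e-s_\ell+\ell_2$.
\eop

\section{Invariance of $\tl$}

By the pointed Reidemeister--Singer theorem \cite[Proposition 7.1]{OS}, two diagrams of $M$ with exterior points become diffeomorphic after isotopies, handle slides and stabilizations that avoid these points. A generic isotopy is a sequence of births and deaths of bigons. After an isotopy, the band of a handle slide meets no curve of the other family. So only three moves have to be considered.

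\subsection{Bigons and handle slides}

Let $\CD'$ be obtained from $\CD$ by the birth of a bigon, or by replacing $\beta_1$ with its band sum with a close parallel $\beta_2^+$ of $\beta_2$. Slides of $\alpha$-curves are treated in the same way. Primes will refer to $\CD'$. The crossings and matchings of $\CD$ survive in $\CD'$, and we call them \emph{old}. Since $\det N'=\det N$, old matchings keep their weights.

\begin{lemma}\label{old}
The move changes neither $\gr$ on old matchings nor $\ell$ on balanced combinations of old crossings.
\end{lemma}
\bp The move is realized by a deformation of $V$ supported away from the old $\gamma(c)$ and from the flow line through $w$. For a slide, one first lifts the critical value of $D(\beta_1)$ above that of $D(\beta_2)$, and one deforms $V$ between these levels, as in \cite[Lemma 4.7 and Theorem 7.6]{Mil}. Subtracting $\sum_{c\in\x}f_c\partial_t$ from this deformation gives a homotopy between the two combings of an old matching $\x$.

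A birth only deforms the domain $\phi(k)$ away from the old crossings. A slide adds to it a multiple of the union $A$ of the band and of the thin annulus between $\beta_2$ and $\beta_2^+$. For a balanced combination $k'$ of old crossings, $n_{k'}(A)=\frac12\sum_{c\in\beta_2}k'_c=0$. In both cases $n_{k'}(\phi(k))$ is unchanged.
\eop

\begin{lemma}\label{pairs}
Suppose that the new matchings are grouped into pairs $(\x,\x^*)$ of opposite weights, and that $\ell'$ vanishes on the span of the differences $\x-\x^*$. Set $R_\x=\phi'(\x-\x^*)$. Then
$$6\tl(\CD,w)-6\tl(\CD',w)=\sum_{(\x,\x^*)}\epsilon(\x)\,(\hat\chi-n_\x-n_{\x^*}+4n_{\xb})(R_\x),$$
where $\xb$ is the mean matching of $\CD$.
\end{lemma}
\bp By Lemma~\ref{old} and Proposition~\ref{index},
$$\EE'\gr'-\EE\gr=\sum\epsilon(\x)(\hat\chi+n_\x+n_{\x^*})(R_\x).$$
The form $Q'$ vanishes on $\xb'-\xb=\sum\epsilon(\x)(\x-\x^*)$, so $-\ell_2'=\EE'Q'(\x-\xb)$. The old matchings contribute $-\ell_2$ to this mean. Hence
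$$\ell_2-\ell'_2=\sum\epsilon(\x)\,\ell'(\x-\x^*,\x+\x^*-2\xb)=\sum\epsilon(\x)(2n_{\xb}-n_\x-n_{\x^*})(R_\x).$$
Conclude with Corollary~\ref{formula}.
\eop

\begin{proposition}
$\tl(\CD',w)=\tl(\CD,w)$.
\end{proposition}
\bp For a birth, pair the new matchings by exchanging the two new crossings. Order the pairs so that $R_\x$ is the bigon $R$. The two new crossings have the same value $n_c(R)=\frac14$, so Lemma~\ref{pairs} applies. We have $\hat\chi(R)=\frac12$ and $n_{\xb}(R)=0$, and every term of the sum is zero.

For a slide, orient the curves so that $\beta'_1$ is homologous to $\beta_1+\beta_2$. Let $c_1,c_2,\dots$ be the crossings of $\beta_2$, in order from the band, and let $c_s^+$ be the neighbor of $c_s$ on $\beta_2^+$. A new matching contains some $c_s^+$ and some $c_t$, with $s\neq t$. Pair it with the matching that contains $c_s$ and $c_t^+$ instead, which has the opposite weight.

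For $s<t$, order the pair so that $R_\x$ is the thin rectangle $R_{st}$ that runs from $c_s$ to $c_t$ between $\beta_2$ and $\beta_2^+$. Then $\x$ contains $c_s^+$ in all pairs, or it contains $c_t^+$ in all pairs. Since $n_{c_r}$ and $n_{c_r^+}$ agree on all these rectangles, Lemma~\ref{pairs} applies.

Set $u_s=J_{1i(c_s)}\sigma(c_s)$ and $v_s=J_{2i(c_s)}\sigma(c_s)=\bar x_{c_s}$, so that $\sum v_s=1$. The matrix $J'$ is obtained from $J$ by subtracting the first row from the second one. By (\ref{cov}), the matchings that contain $c_s^+$ and $c_t$ have total weight $u_sv_t-u_tv_s$.

Now $\hat\chi(R_{st})=0$ and $(n_\x+n_{\x^*})(R_{st})=1$. Moreover $4n_{c_r}(R_{st})-1=o(s,r,t)$, where $o$ is the alternating function that equals $1$ on increasing triples. Up to sign, the sum of Lemma~\ref{pairs} is therefore
$$\sum_{s<t}\sum_r(u_sv_t-u_tv_s)\,v_r\,o(s,r,t)=\sum_{s,r,t}u_s\,v_rv_t\,o(s,r,t).$$
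It vanishes by antisymmetry in $(r,t)$.
\eop

\subsection{Stabilizations and connected sums}

A stabilization adds one crossing, which belongs to every matching. The weights and the form $Q$ do not change. The two new critical points are born in a flow box of $V$. Subtracting $f_c\partial_t$ along the new flow line is the cancellation that undoes this birth, so $\gr$ does not change either. Thus $\tl$ is a topological invariant.

Form the connected sum of two diagrams at their exterior points. A matching of the sum is a union of two matchings, and the weights multiply. The form $Q$ is an orthogonal sum, because domains vanish at $w$, and $p_1$ is additive. By (\ref{average}), $\tl$ is additive. In particular $\tl(S^3)=0$. Reversing the orientation of $M$ preserves the weights and the combings, and it changes the signs of $Q$ and $p_1$. This proves the first assertion of Theorem~\ref{main}.

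\section{The Casson surgery formula for $\tl$}

\subsection{The statement and its consequences}

Let $K\subset M$ bound a connected Seifert surface $\Sigma$ of genus $g_\Sigma$. For a basis $(z_r)$ of $H_1(\Sigma)$, set $\Lambda=(lk(z_r^+,z_s))$ and $\Omega=(\langle z_r,z_s\rangle)=\Lambda-\Lambda^T$. Then $\det\Omega=1$, and
$$\Delta(t)=t^{-g_\Sigma}\det(t\Lambda-\Lambda^T)$$
satisfies $\Delta(1)=1$ and $\Delta'(1)=0$.

\begin{theorem}\label{surgery}
$\tl(M(K;1))-\tl(M)=\frac12\Delta''(1)$.
\end{theorem}

The manifold $M(K;\frac1{n+1})$ is obtained from $M(K;\frac1n)$ by $+1$--surgery on a parallel of $K$ in $\Sigma$, which has the same Seifert matrix. So Theorem~\ref{surgery} implies the formula for all $n\in\ZZ$. Every $\ZZ$--sphere is reached from $S^3$ by successive $\pm1$--surgeries on knots. The Casson invariant vanishes on $S^3$ and satisfies the same formula \cite{AM,GM}. This gives the third assertion of Theorem~\ref{main}. The expression of $\Delta''(1)$ in the second assertion is checked after Lemma~\ref{seifert}.

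\subsection{A preliminary lemma on $p_1$}

\begin{lemma}\label{lefschetz}
Let $A$ be an annulus that extends $\Sigma$ beyond $K$. Let $X$ be a combing of $M$ that directs the intervals of a collar $[-1,1]\times A$. Construct $M'=M(K;1)$ by cutting along $A$ and regluing with a Dehn twist, and let $X'$ be the induced combing. If $r$ is the Euler number of $X^\perp$ over $\Sigma$ relative to the tangent to $K$, then
$$p_1(X')-p_1(X)=r^2-1.$$
\end{lemma}
\bp The pair $(M,X)$ is obtained from $(M',X')$ by the same construction with coefficient $-1$, and with the same $\Sigma$ and $r$. Equip $[0,1]\times M'$ with the almost complex structure for which $X'^\perp$ and the plane spanned by $[0,1]$ and $X'$ are complex lines.

The part $[0,1]\times[-1,1]\times A$ is a trivial bundle over a square. Replace it with the Lefschetz fibration $(\zeta_1,\zeta_2)\mapsto\zeta=\zeta_1\zeta_2$ with vanishing cycle $K$, trivialized over the three sides other than $\{1\}\times[-1,1]$. This attaches a $2$-handle along $K$ with framing $-1$ \cite[\S8.2]{GS}. We get an almost complex cobordism $W$ from $M'$ to $M$. Over the fourth side, its complex tangencies are the tangent planes to the fibers, so they form $X^\perp$.

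We have $\chi(W)=1$ and $\mathrm{sign}(W)=-1$. The union of $\Sigma$ and of the core of the handle generates $H_2(W;\QQ)$, and it has square $-1$. The section $\partial_{\zeta_1}\wedge\partial_{\zeta_2}$ trivializes the determinant line bundle over the handle. Along $K$, it is a constant multiple of $(i\zeta_1,-i\zeta_2)\wedge\partial_\zeta$, where $(i\zeta_1,-i\zeta_2)$ is tangent to $K$. Thus $c_1(W)$ takes the value $r$ on the generator. By (P2), $p_1(X)-p_1(X')=-r^2-2+3$.
\eop

\begin{remark}
When $X$ is normal to $\Sigma$, we have $r=1-2g_\Sigma$. The variation is then $4g_\Sigma(g_\Sigma-1)$, which is the value computed in \cite[Section 7]{les}.
\end{remark}

\subsection{A diagram adapted to $\Sigma$}

Write $\Sigma=F\cup D_0$, where $D_0$ is an interior disk, and set $\alpha_0=\partial D_0$. Thus $\partial F=K-\alpha_0$ and $\chi(F)=-2g_\Sigma$. Cut $F$ into a disk by disjoint arcs $y_0,\dots,y_{2g_\Sigma}$, where $y_0$ runs from $K$ to $\alpha_0$, and where the other arcs have both ends on $\alpha_0$.

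Let $\Sigma\times[0,1]$ be a collar on the positive side of $\Sigma=\Sigma\times\{0\}$. Its exterior becomes a handlebody after drilling some tunnels. Slide their ends into $F\times\{1\}$, away from the $y_j\times\{1\}$. Let $H_B$ be the union of $F\times[0,1]$ and of the tunnels. Its exterior $H_A$ is the previous handlebody with the additional handle $D_0\times[0,1]$.

Complete $\alpha_0$ to a system of meridians $(\alpha_i)$ of $H_A$, with $D(\alpha_0)=D_0$. For $j\le2g_\Sigma$, let $\beta_j$ be the boundary of $y_j\times[0,1]$, oriented like $y_j$. Let the remaining $\beta_j$ be meridians of the tunnels, and set $y_j=\emptyset$ for them. We obtain a diagram $\CD$ of $M$ with $F\subset S$, and
$$\beta_j\cap F=y_j,\qquad\langle\alpha_0,\beta_j\rangle=\delta_{0j},\qquad J_{0i}=\delta_{0i},\qquad\langle\alpha_i,K\rangle=0.$$
Choose any matching $\m$, and choose $w$ outside $F$.

The curve $K$ meets $\beta_0$ once, with $\langle K,\beta_0\rangle=1$, and it meets no other $\beta_j$. Since $S=-\partial H_B$, the curves $\beta_0$ and $K$ are the positive meridian and the Seifert longitude of a core of $H_B$ parallel to $K$. Replacing $\beta_0$ with the oriented smoothing $\beta'_0$ of $\beta_0\cup K$, which is its image under a Dehn twist about $K$, yields a diagram $\CD'$ of $M(K;1)$. We have $N'=N$. The new crossings are the points of $\alpha_i\cap K$, for $i\neq0$.

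Set $h(k)=n_k(F)$ for a combination $k$ of old crossings. A crossing counts for $1$ in the interior of $F$, for $\frac12$ on $\alpha_0$, and for $0$ elsewhere. Let $N^\circ$ and $J^\circ=(N^\circ)^{-1}$ be the submatrices of $N$ and $J$ with nonzero indices. Set
$$U=(\langle\alpha_i,y_j\rangle)_{i,j\ne0},\qquad P=J^\circ U.$$

\begin{lemma}\label{seifert}
We have $h(\xb)=g_\Sigma+\frac12$, and
$$\EE\,h(\x-\xb)^2=\tr(P-P^2)=\Delta''(1).$$
\end{lemma}
\bp For $1\le j\le2g_\Sigma$, close up $y_j$ along $\alpha_0$ and push it slightly into $F$. The resulting cycles $z_j$ form a basis of $H_1(\Sigma)$. The cycles $z_j$ and $\sum_{l\ne0}P_{lj}\beta_l$ have the same intersection numbers with all the $\alpha_i$, so they are homologous in $H_A$.

Let us link them with $z_s^+\subset H_B$. The opposite push-off $z_s^-\subset H_A$ does not link $\beta_l$. Hence $lk(z_s^+,\beta_l)=\langle z_s,\beta_l\rangle$, which is $\Omega_{sl}$ for $1\le l\le2g_\Sigma$, and $0$ for a tunnel. Thus the upper left block of $P$, of size $2g_\Sigma$, is $\Omega^{-1}\Lambda$. The columns of $P$ indexed by tunnels vanish. Therefore
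$$\det(1+(t-1)P)=\det(\Omega+(t-1)\Lambda)=t^{g_\Sigma}\Delta(t).$$
Put $\exp(t_c)=t^{h(c)}$ in (\ref{generating}). The row of $\alpha_0$ becomes $(t^{1/2},0,\dots,0)$, and $N^\circ$ becomes $N^\circ+(t-1)U$. So
$$\EE\,t^{h(\x)}=t^{1/2}\det(1+(t-1)P)=t^{g_\Sigma+1/2}\Delta(t).$$
Apply $t\frac d{dt}$ to the logarithms, once and twice, at $t=1$.
\eop

In particular,
$$\Delta''(1)=\tr\big(\Omega^{-1}\Lambda(1-\Omega^{-1}\Lambda)\big)=-\tr(\Omega^{-1}\Lambda\Omega^{-1}\Lambda^T).$$
This trace does not depend on the basis. In a symplectic basis, it expands to twice the sum displayed in Theorem~\ref{main}.

\subsection{Proof of the surgery formula}

Set $\delta=h(\xb-\m)$. By Lemma~\ref{seifert},
\begin{equation}\label{rot}
\chi(F)+2n_\m(F)=1-2\delta.
\end{equation}

\begin{lemma}\label{variations}
From $(\CD,w,\m)$ to $(\CD',w,\m)$, the four terms of $\tl$ vary as follows:
\begin{align*}
\ell'_2-\ell_2&=3\Delta''(1),&s'_\ell-s_\ell&=-\delta^2,\\
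e'-e&=\delta-2\delta^2,&\gr'(\m)-\gr(\m)&=\delta^2-\delta.
\end{align*}
\end{lemma}

Since $6\tl=\ell_2+s_\ell-e-\gr(\m)$, the terms in $\delta$ cancel, and Theorem~\ref{surgery} follows. It remains to prove the lemma.

\medskip
\bp Let $k$ and $k'$ be balanced combinations of old crossings. By (\ref{jump}),
$$h(k)=\langle K-\alpha_0,b(k)\rangle=\langle K,b(k)\rangle,$$
which is the multiplicity of $b(k)$ at the point $K\cap\beta_0$. Hence $b(k)+h(k)K$ is a $\beta$-chain of $\CD'$ with boundary $k$. It follows that
\begin{equation}\label{twist}
\phi'(k)=\phi(k)+h(k)F,\qquad\ell'(k,k')=\ell(k,k')-h(k)h(k').
\end{equation}
Since $J_{0i}=0$ for $i\ne0$, the new crossings have coefficient $0$ in $\xb'$, and $\xb'=\xb$.

\emph{The terms $s_\ell$ and $e$.} Apply (\ref{twist}) to $k=\xb-\m$. This gives $s'_\ell=s_\ell-\delta^2$. The smoothing at $K\cap\beta_0$ rounds one convex corner and one concave corner of $\phi(k)+\delta F$, with equal multiplicities. Thus the Euler measure increases by $\delta\chi(F)$. Lemmas~\ref{domains} and~\ref{moments}, with (\ref{rot}), give $e'-e=\delta(1-2\delta)$.

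\emph{The term $\gr$.} The combing of $(\CD',w,\m)$ is obtained from $X=X(w,\m)$ as in Lemma~\ref{lefschetz}. To compute $r$, repeat the count in the proof of Proposition~\ref{index} with $\x=\m$, and with fields $Z$ that are also transverse to $K$ in $S$. Then $L_+$ is the zero set of the section of $X^\perp$ induced by $Z$, and this section is homotopic to the tangent along $K$. The link $L_+$ misses $D_0$. The indices of $Z$ in $F$ add up to $\chi(F)$, and the disks $U_c$ contribute $2n_\m(F)$ on average. Thus $r=1-2\delta$, and $\frac14(r^2-1)=\delta^2-\delta$.

\emph{The term $\ell_2$.} In the sum that defines $\ell'_2$, the terms that involve only old crossings have the same coefficients as in $\ell_2$. By (\ref{cov}), (\ref{twist}) and Lemma~\ref{seifert}, they add up to
$$-\EE\,Q'(\x-\xb)=\ell_2+\EE\,h(\x-\xb)^2=\ell_2+\Delta''(1).$$
Since $J_{0i}=\delta_{0i}$, each remaining nonzero term pairs a new crossing of some $\alpha_i$ with a crossing of $\alpha_0\cap\beta_j$, where $i,j\neq0$. Such a pair occurs in both orders, with coefficient $J_{ji}$ times the two signs. The signed sum of the new crossings of $\alpha_i$ is $\partial(\alpha_i\cap F)$, and the signed sum of the crossings of $\alpha_0\cap\beta_j$ is $\partial y_j$. Both are balanced. By the symmetry of $\ell'$, the remaining terms add up to
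$$2\sum_{i,j\ne0}J_{ji}\,\ell'\big(\partial(\alpha_i\cap F),\partial y_j\big).$$
Apply (\ref{ell}) with $I=\alpha_i\cap F$ and $I'=y_j$. The indices $0$ do not contribute, since $\langle\alpha_0,y_j\rangle=0$ and $J_{0l}=0$ for $l\neq0$. We find
$$\ell'\big(\partial(\alpha_i\cap F),\partial y_j\big)=(U-UJ^\circ U)_{ij}.$$
The remaining terms thus add up to $2\tr(P-P^2)=2\Delta''(1)$.
\eop

This completes the proof of Theorem~\ref{main}.

\end{document}
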